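\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Exact dynamics to permanent population inversion in the Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the population inversion found in mean-field simulations of bosons driven
towards negative absolute temperatures occurs in the exact dynamics of the
two-dimensional Bose-Hubbard model, in the thermodynamic limit. For attractive
interactions and an antitrap that is weak compared with them, every smooth monotone
lattice ramp from the Mott insulator leaves a positive kinetic energy per atom at all
later times. We give explicit lower bounds, without assuming a gap or thermalization.
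We also show that pulses of the hopping, the interaction and the trap curvature,
independent of the atom number, turn the Mott insulator into condensates at the corner
of the Brillouin zone. The kinetic energy per atom then stays above
$4J-|U|/2-\epsilon J$ forever, so that at weak coupling almost all atoms remain in the
four time-of-flight peaks.
\end{abstract}
\maketitle

\section{Introduction}

An isolated system whose energy is bounded from above can settle into a state in which
high levels are more populated than low ones. In equilibrium this means a negative
absolute temperature, as first seen with nuclear spins~\cite{spins}. For atoms in an
optical lattice the band limits the kinetic energy, and attractive interactions together
with an inverted trap limit the rest~\cite{Mosk,RMR}. Braun \textit{et al.}~\cite{Braun}
reversed both signs in a Mott insulator and then lowered the lattice. They observed four
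long-lived peaks at the corners of the Brillouin zone.

Rapp~\cite{Rapp} simulated this protocol for about 1920 atoms with time-dependent
Gutzwiller theory, and obtained a confined cloud with positive kinetic energy and the
four peaks. Mandt, Feiguin and Manmana~\cite{MFM} related the process to a repulsive one
by an exact symmetry. They also simulated it in one dimension, for hard-core bosons and
for four atoms at finite interaction. The growth of coherence during such ramps has been
measured~\cite{Braun2} and computed in a doublon-holon approximation~\cite{YM}. On the
rigorous side, the Gutzwiller equations have been derived for finite times in the limit
of high dimension~\cite{FPP}, and there are upper bounds on particle
transport~\cite{FLS}. To our knowledge, it has not been proved that the interacting
two-dimensional cloud acquires an inversion and keeps it. The adiabatic theorem does not
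settle this, because the ramp enters a gapless regime and its duration does not grow
with the atom number $N$.

In this work we prove two statements about the exact many-body dynamics, both for
unlimited times and for $N\to\infty$. Theorem~\ref{th:ramp} shows that a lattice ramp of
the experimental type produces an extensive and permanent inversion.
Theorem~\ref{th:pulse} shows that the same three parameters, when pulsed, produce
permanent peaks whose weight tends to one at weak coupling.

Section~II defines the model, and Sec.~III introduces our tools. The theorems are stated
and proved in Sec.~IV, with the longer estimates placed in two appendices. In Sec.~V we
compare with the mean-field picture and describe what remains open.

\section{Experimental setup and model}

As in Ref.~\cite{Rapp}, we consider one horizontal layer of the cloud. With $\hbar$ and
the lattice constant equal to one, the Hamiltonian on $\mathbb Z^2$ is
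\begin{equation}
H=-J\cT+UD+V_0X,\qquad
\cT=\sum_{\rm bonds}(b_i^\dagger b_j+b_j^\dagger b_i),\quad
D=\sum_j\frac{n_j(n_j-1)}2,\quad X=\sum_j r_j^2n_j .
\end{equation}
Here $r_j$ is the distance from the trap center $(x_c,y_c)$, and the occupations are not
truncated. At fixed $N$ the operators $\cT$ and $D$ are bounded, and $[X,\cT]$ is bounded
relative to $X^{1/2}$. The evolution therefore preserves the domain of $X$, which
justifies the equations of motion used below.

The initial state is the ideal Mott insulator, with one atom on each of the
$N\simeq\pi R_0^2$ sites of $\Omega=\{j:r_j\le R_0\}$. Let $X_0$ be its value of $X$. We
use the natural time $\tau$ of Ref.~\cite{Rapp} and the couplings
\begin{equation}
\tau=\int J\,dt,\qquad u=-U/J,\qquad v=-V_0/J=\nu/R_0^2 .
\end{equation}
A prime denotes $d/d\tau$, and the indices $i$ and $f$ on parameters mark the start and
end of a protocol. Attraction and antitrapping correspond to $u>0$ and $\nu>0$. The
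thermodynamic limit is $R_0\to\infty$ at fixed $u$ and $\nu$. In protocol a) of
Ref.~\cite{Rapp}, $u$ falls from $u_i=138$ to $u_f=2.19$ in a natural time
$\tau_f=2.35$. The quoted trap and lattice parameters give $\nu_f\approx0.5$.

We measure the inversion by the kinetic energy $K=-J\av{\cT}$, which obeys
$|K|\le4JN$. Reversing the phase on one sublattice is a unitary operation that lowers the
energy by $2K$. No unitary lowers the energy of a Gibbs state at positive
temperature~\cite{PW}, so $K>0$ excludes every such state. In terms of the normalized
quasimomentum distribution $n(\bk)$,
\begin{equation}
1-\frac{K}{4JN}=\int_{\rm BZ}d^2k\;n(\bk)
\Big[\cos^2\frac{k_x}2+\cos^2\frac{k_y}2\Big]. \label{eq:nk}
\end{equation}
The bracket is at least $\rho^2/\pi^2$ at distance $\rho$ from the nearest zone corner.
Thus $K$ close to $4JN$ forces the atoms into the four time-of-flight peaks.

\section{Method}

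\subsection{Energy balance}

Define
\begin{equation}
F=K/J-\av{uD+v(X-X_0)} .
\end{equation}
For a ramp, $F(0)=0$ and
\begin{equation}
F'=-u'\av{D}-v'\av{X-X_0}. \label{eq:Fdot}
\end{equation}
In particular, $F$ is conserved once the parameters are frozen. Since $\sum_jn_j=N$,
\begin{equation}
X-X_0=\sum_{j\notin\Omega}(r_j^2-R_0^2)n_j+\sum_{j\in\Omega}(R_0^2-r_j^2)(1-n_j)
\ \ge\ -R_0^2D ,
\end{equation}
where we used $n-1\le n(n-1)/2$. Consequently
\begin{equation}
K/J\ge F\qquad\text{whenever }0\le\nu\le u. \label{eq:KF}
\end{equation}
A lower bound on $F$ at the end of a protocol therefore bounds $K$ at all later times.

We need two elementary transport bounds; see Ref.~\cite{FLS} for sharper ones. The
current on a bond is at most $2\sqrt{\av{n_i}\av{n_j}}$, and
$|r_i^2-r_j^2|\le r_i+r_j$. The Cauchy-Schwarz inequality gives
$|\av{X}'|\le8\sqrt{N\av X}$. The radius $R=\sqrt{\av X/N}$ thus obeys $|R'|\le4$, and
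\begin{equation}
|\av{X-X_0}|\le4\tau(2R_0+4\tau)N . \label{eq:X}
\end{equation}
Next, let $\zeta(r)$ rise linearly from $0$ at $R_0-10-\ell$ to $1$ at $R_0-10$, and be
constant elsewhere. The sum $\sum_j\zeta(r_j)\av{n_j}$ starts at $O(R_0\ell)$ and grows
at a rate of at most $4N/\ell$. Taking $\ell=\sqrt{R_0}$ gives, uniformly for bounded
$\tau$,
\begin{equation}
\sum_{r_j>R_0-10}\av{n_j}=o(N). \label{eq:rim}
\end{equation}

\subsection{A virial inequality}

By Eq.~(\ref{eq:Fdot}), decreasing $u$ increases $F$ in proportion to $\av D$. We
therefore need to show that $\av D$ cannot stay small.

For an operator $A$ located near a reference site $i$, let $\omega(A)$ be its expectation
value at time $\tau$, averaged over all positions $i\in\Omega$. Writing $j\sim i$ for
nearest neighbors, we define
\begin{equation}
Y=\kb21_i\sum_{j\sim i}\kb01_j,\qquad \Delta=\omega\big(\vartheta(n_i)\big),
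\end{equation}
where $\vartheta(0)=\vartheta(1)=0$, $\vartheta(2)=1$ and $\vartheta(n)=n$ for $n\ge3$.
Then $\Delta\le\min(1,\av D/N)$. The operator $Y$ creates a doublon-hole pair. Its
expectation value is one of the variables of Ref.~\cite{YM}, where the equations of
motion are closed by an approximation. We close them by inequalities.

\begin{lemma}\label{le:virial}
As $N\to\infty$, uniformly for bounded $\tau$,
\begin{align}
|\omega(Y)|&\le2\sqrt\Delta+o(1), \label{eq:Y}\\
{\rm Re}\,\omega([\cT,Y])&\ge4\sqrt2-20\sqrt\Delta-123\Delta-o(1). \label{eq:TY}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:virial}. We have $[D,Y]=Y$, and
$\|v[X,Y]\|=O(1/R_0)$ for $i\in\Omega$. Hence $y={\rm Im}\,\omega(Y)$ satisfies
\begin{equation}
y'=-{\rm Re}\,\omega([\cT,Y])-u\,{\rm Re}\,\omega(Y)+o(1),\qquad y(0)=0 .
\label{eq:ydot}
\end{equation}

\subsection{Pulses}

A \emph{pulse sequence} is a finite product of two kinds of steps. Hopping at $U=V_0=0$
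gives $e^{i\eta\cT}$, which costs natural time $\eta\ge0$. Waiting at $J=0$ gives
$e^{i\theta D}$ or $e^{i\varphi X}$, with arbitrary real $\theta$ and $\varphi$. In
particular, we can apply $e^{i\eta\cT_\varphi}$, where
$\cT_\varphi=e^{i\varphi X}\cT e^{-i\varphi X}$.

These quadratic phases underlie the temporal Talbot effect~\cite{Mark}. Mann
\textit{et al.}~\cite{Mann} noted that modulating a parabolic trap makes the hopping
position dependent. We use the phases to select a periodic set of bonds exactly. For this
we assume that the trap center lies on no mirror line of the lattice:
\begin{equation}
2x_c,\quad 2y_c,\quad x_c+y_c,\quad x_c-y_c\ \notin\ \mathbb Z . \label{eq:generic}
\end{equation}
Given integers $L$ and $x_0$, let $S=\sum b^\dagger_{j+\hat x}b_j$, summed over the sites
with $j_x\equiv x_0 \pmod L$, or the analogous operator in the $y$ direction.

\begin{lemma}\label{le:bond}
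Assume Eq.~(\ref{eq:generic}). For every such $S$ and every $z\in\mathbb C$ there are
finitely many $\eta_k\ge0$ and $\varphi_k\in\mathbb R$ with
\begin{equation}
\sum_k\eta_k\cT_{\varphi_k}=zS+\bar zS^\dagger,\qquad\sum_k\eta_k\le A_0|z| .
\end{equation}
The constant $A_0$ depends only on the trap center.
\end{lemma}

\begin{proof}
Put $\xi_1=1-2x_c$ and $\xi_2=1-2y_c$. In $\cT_\varphi$ the hop $j\to j+\hat x$ carries
the factor $e^{i\varphi(2j_x+\xi_1)}$, and $j\to j+\hat y$ carries
$e^{i\varphi(2j_y+\xi_2)}$. By Eq.~(\ref{eq:generic}), the four numbers
$e^{\pm i\pi\xi_1},e^{\pm i\pi\xi_2}$ are distinct, so none equals $1$.

The vectors $w_k=(e^{i\pi k\xi_1},e^{i\pi k\xi_2})$, $k\in\mathbb Z$, generate
$\mathbb C^2$ as a convex cone. Otherwise some
$f(k)={\rm Re}(a_1e^{i\pi k\xi_1}+a_2e^{i\pi k\xi_2})$ with $(a_1,a_2)\ne0$ would be
nonnegative for all $k$. The mean of $f$ over $k$ vanishes, so the mean of $f^2$ would
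vanish too. But that mean equals $(|a_1|^2+|a_2|^2)/2$.

Fix nonnegative combinations of the $w_k$ that represent the eight vectors $(\pm1,0)$,
$(\pm i,0)$, $(0,\pm1)$, $(0,\pm i)$. Then any $(z,0)$ or $(0,z)$ is a nonnegative
combination of total weight at most $A_0|z|$. For $l=0,\dots,L-1$ choose
$\eta_{lk}\ge0$ with
\[
\sum_k\eta_{lk}w_k=\big(zL^{-1}e^{-i\pi l(2x_0+\xi_1)/L},\,0\big),
\]
and take $\varphi_{lk}=\pi l/L+\pi k$. The amplitude on every $y$ bond vanishes. On an
$x$ bond it is $(z/L)\sum_le^{2\pi il(j_x-x_0)/L}$, as required. The other direction is
treated in the same way.
\end{proof}

\section{Results}

\subsection{Lattice ramps}

\begin{theorem}\label{th:ramp}
Let $u\in C^2[0,\tau_f]$ be positive with $u'<0$, and let $\nu\in C^1[0,\tau_f]$, both
independent of $N$. Freeze the parameters at the end of the ramp, with
$0\le\nu_f\le u_f$. For $\alpha\in C^1[0,\tau_f]$ with $0\le123\alpha<|u'|$, set
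$\Lambda=\sqrt{\alpha'^2+u^2\alpha^2}$ and
\begin{equation}
\kappa=\int_0^{\tau_f}\Big[4\sqrt2\,\alpha
-\frac{(\Lambda+10\alpha)^2}{|u'|-123\alpha}\Big]d\tau-2\alpha(\tau_f).
\label{eq:kappa}
\end{equation}
Then, for any trap center,
\begin{equation}
\liminf_{N\to\infty}\ \inf_{t\ge t_f}\ \frac{K(t)}{J_fN}\ \ge\ \kappa .
\end{equation}
For every such ramp, $\alpha$ can be chosen so that $\kappa>0$.
\end{theorem}

\begin{proof}
Multiply Eq.~(\ref{eq:ydot}) by $\alpha$ and integrate by parts:
\[
\int\alpha\,{\rm Re}\,\omega([\cT,Y])\,d\tau
=\int\big[\alpha'y-\alpha u\,{\rm Re}\,\omega(Y)\big]d\tau
-\alpha(\tau_f)y(\tau_f)+o(1).
\]
The bracket is at most $\Lambda|\omega(Y)|$. Lemma~\ref{le:virial} and $\Delta\le1$ give
\begin{equation}
\int\big[4\sqrt2\,\alpha-123\alpha\Delta-2(\Lambda+10\alpha)\sqrt\Delta\,\big]d\tau
-2\alpha(\tau_f)\le o(1). \label{eq:dual}
\end{equation}
By Eq.~(\ref{eq:X}), the trap term in Eq.~(\ref{eq:Fdot}) is $o(N)$. Hence
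$F(\tau_f)/N\ge\int|u'|\Delta\,d\tau-o(1)$. Adding Eq.~(\ref{eq:dual}), we obtain
\[
\frac{F(\tau_f)}N\ge\int\big[4\sqrt2\,\alpha+(|u'|-123\alpha)\Delta
-2(\Lambda+10\alpha)\sqrt\Delta\,\big]d\tau-2\alpha(\tau_f)-o(1).
\]
Minimizing the integrand over $\sqrt\Delta$ yields $F(\tau_f)/N\ge\kappa-o(1)$.
Equation~(\ref{eq:KF}) gives the bound at all later times. Finally, let $\alpha$ be a
small multiple of a nonnegative bump function that vanishes at $\tau_f$. The linear term
in Eq.~(\ref{eq:kappa}) then dominates, and $\kappa>0$.
\end{proof}

The cloud also stays confined if $\nu_f>0$. Indeed,
$v_f\av{X-X_0}\le4N-F$, so $R^2\le R(0)^2+4R_0^2/\nu_f$ for large $N$ and all
$t\ge t_f$. Two choices of $\alpha$ give closed expressions.

\begin{corollary}\label{co:explicit}
(a) If $\alpha=2\sqrt2\,|u'|/(u+22)^2$ satisfies $|\alpha'|\le3\sqrt u\,\alpha$, then
\begin{equation}
\kappa\ge\frac8{u_f+22}-\frac8{u_i+22}-2\alpha(\tau_f). \label{eq:closed}
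\end{equation}
This includes all exponential ramps $J\propto e^{t/t_0}$ at constant $U$ with
$|U|t_0\ge2$.

(b) Let $r(u)$ be the positive root of $123r^2+2(u+10)r=4\sqrt2$. For a ramp of fixed
shape and $\tau_f\to\infty$, one can achieve
\begin{equation}
\kappa\to\Big[2\sqrt2\,r+\tfrac{41}2r^3\Big]_{r(u_i)}^{r(u_f)} . \label{eq:slow}
\end{equation}
\end{corollary}

\begin{proof}
(a) We have $\Lambda\le\alpha\sqrt{u^2+9u}$ and $123\alpha<348|u'|/(u+22)^2$. Moreover,
\[
\big(\sqrt{u^2+9u}+10\big)^2+348\le(u+22)^2 ,
\]
because this reduces to $825u^2-1080u+1296\ge0$, which holds for all $u$. The integrand
of Eq.~(\ref{eq:kappa}) is therefore at least $2\sqrt2\,\alpha=8|u'|/(u+22)^2$. For the
exponential ramp, $u'=-u^2/\lambda$ with $\lambda=|U|t_0$. Thus
$|\alpha'|/\alpha=44u/[\lambda(u+22)]\le\sqrt{22u}/\lambda$.

(b) Take $\alpha=|u'|r/(123r+u+10)$. Then $\alpha=O(\tau_f^{-1})$ and
$\alpha'=O(\tau_f^{-2})$, so $\alpha'$ and the boundary term drop out in the limit. The
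remaining integrand is $|u'|r^2$. Substituting $u=2\sqrt2/r-123r/2-10$ gives
Eq.~(\ref{eq:slow}).
\end{proof}

An exponential ramp lasts $\tau_f=\lambda(1/u_f-1/u_i)$. The end points and duration of
protocol a) correspond to $\lambda=5.23$, and Eq.~(\ref{eq:closed}) then gives
$\kappa>0.27$. Table~\ref{tab} collects the values for this final coupling.

\begin{table}[ht]
\caption{\label{tab}Lower bounds on $K/(J_fN)$ for $N\to\infty$, valid at all times after
the protocol. Here $u_f=2.19$, $0\le\nu_f\le u_f$, and the ramps start at $u_i=138$. The
top of the band corresponds to $4$.}
\begin{tabular}{lcc}
\hline\hline
Protocol & Natural duration & Bound\\
\hline
Exponential ramp, Eq.~(\ref{eq:closed}) & $2.35$ & $0.27$\\
Slow ramp, Eq.~(\ref{eq:slow}) & large & $0.38$\\
Pulses, Eq.~(\ref{eq:peaks}) with large $L$ & $O(L)$ & $2.9$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Permanent peaks}

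Divide the lattice into blocks $B$, the translates of $\{1,\dots,L\}^2$ by
$L\mathbb Z^2$. Let $p_B$ project the block $B$ onto the condensate of $L^2$ atoms in the
zone-corner orbital
\begin{equation}
\phi_B(j)=(-1)^{j_x+j_y}/L,\qquad j\in B .
\end{equation}

\begin{theorem}\label{th:pulse}
Assume Eq.~(\ref{eq:generic}). For every $L\ge2$ and $\epsilon>0$ there is a pulse
sequence, independent of $N$ and of natural duration at most $14A_0L$, with the following
properties.

(a) At its end, for every $N$,
\begin{equation}
\sum_{B\subset\Omega}\big(1-\av{p_B}\big)\le\epsilon N/L^2 . \label{eq:blocks}
\end{equation}

(b) If the parameters are then switched to constant values with $J_f>0$ and
$0\le\nu_f\le u_f$, then
\begin{equation}
\liminf_{N\to\infty}\ \inf_{t\ge t_f}\ \frac{K(t)}{4J_fN}\ \ge\
1-(1+\epsilon)\frac{u_f}8-\frac2L-\epsilon . \label{eq:peaks}
\end{equation}
\end{theorem}

By Eq.~(\ref{eq:nk}), the fraction of atoms farther than $\rho$ from a zone corner is at
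most $\pi^2[(1+\epsilon)u_f/8+2/L+\epsilon]/\rho^2+o(1)$, uniformly in $t\ge t_f$. The
peaks thus become sharp and carry almost all atoms when $u_f$, $1/L$ and $\epsilon$ are
small. None of these parameters has to shrink with $N$. Alternatively, we may take $L$
proportional to $R_0$ in part (a). This produces orbitals occupied by a finite fraction
of all atoms, in a natural time $O(\sqrt N)$.

\begin{proof}
We first construct a sequence of \emph{ideal gates}, namely the operators $e^{i\theta D}$
and $G(z)=\exp[i(zS+\bar zS^\dagger)]$ with $1\le x_0\le L-1$. Each is a tensor product
over the blocks. The sequence gathers the atoms of a filled block on one site and then
spreads them out. Gathering uses interaction-resolved tunneling, an idea familiar from
driven lattices~\cite{Creffield,Ma,RDS}. Spreading is linear optics with double
wells~\cite{Roth}.

\emph{Selecting a transition.} Put $M=2L^2+1$ and $\theta_k=2\pi k/M$. On a block with
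$L^2$ atoms, the operator
\[
S_m=\frac1M\sum_{k=0}^{M-1}e^{-i\theta_km}\,e^{i\theta_kD}Se^{-i\theta_kD},
\qquad |m|\le L^2,
\]
is the part of $S$ that changes $D$ by $m$. This space has finite dimension. By the
Trotter formula, $\exp[i(zS_m+\bar zS_m^\dagger)]$ is a norm limit of products of ideal
gates in which the moduli of the arguments of $G$ add up to $|z|$.

On an active bond, the transition $(p,q)\to(p-1,q+1)$ has amplitude $\sqrt{p(q+1)}$ and
$m=q-p+1$. At fixed $n=p+q$, no other transition has this $m$. The choice
$z=\pi/[2\sqrt{p(q+1)}]$ therefore performs it exactly, up to a phase. Repeating this
takes $(p,q)$ to $(0,n)$ at a total cost
\[
\sum|z|\le\frac\pi2\sum_{p=1}^n\frac1{\sqrt{p(n+1-p)}}\le\frac{\pi^2}2 .
\]
In the last step convexity bounds the sum by the integral over $0<p<n+1$. Empty bonds
are unaffected.

\emph{Gathering.} Apply this merging step in the $x$ direction for $x_0=1,\dots,L-1$. All
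rows of a filled block behave identically, and the last column ends with $L$ atoms per
site. Repeat in the $y$ direction. All $L^2$ atoms are now on the site $(L,L)$.

\emph{Spreading.} On each active bond $G(z)$ is a beam splitter with angle $|z|$ and
adjustable phase. Apply it for $x_0=L-1,\dots,1$ in the $y$ direction, with
$|z|\le\pi/2$ chosen to leave amplitudes of equal modulus and alternating sign. Repeat in
the $x$ direction. Every atom is now in $\phi_B$, up to an overall phase.

The total cost is $\sum|z|\le(L-1)(\pi^2+\pi)<14L$, whatever the accuracy of the Trotter
approximation. We next replace each $G(z)$ by pulses, using Lemma~\ref{le:bond}, so that
$\tau_f\le14A_0L$. Appendix~\ref{app:pulse} shows that the error in
Eq.~(\ref{eq:blocks}) can be made arbitrarily small, uniformly in $N$ and without
increasing $\tau_f$. This proves (a).

For (b), define $\delta=1-L^2\sum_{B\subset\Omega}\av{p_B}/N$. At fixed $L$ the blocks
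inside $\Omega$ contain $N-o(N)$ sites, so part (a) makes $\limsup_N\delta$ as small as
we wish. Appendix~\ref{app:pulse} also shows that, just after the switch,
\begin{align}
1-\frac K{4J_fN}&\le2\big(L^{-1/2}+\sqrt\delta\big)^2, \label{eq:Kend}\\
\frac{\av D}N&\le\big(2^{-1/2}+L\sqrt\delta\big)^2+\tfrac12e^{48\tau_f}\sqrt\delta .
\label{eq:Dend}
\end{align}
The bound on $\tau_f$ does not depend on $\delta$. The right-hand sides can therefore be
brought arbitrarily close to $2/L$ and $1/2$. Equation~(\ref{eq:X}) gives
$v_f\av{X-X_0}=o(N)$. Hence $F/(4N)$ is at least the right-hand side of
Eq.~(\ref{eq:peaks}), up to $o(1)$, and Eq.~(\ref{eq:KF}) completes the proof.
\end{proof}

\section{Discussion}

The exact dynamics differs from the mean-field picture in where the inversion comes from.
A product of number states is stationary under the Gutzwiller equations. In
Ref.~\cite{Rapp} coherence therefore has to enter from the superfluid rim, and the Mott
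radius shrinks at a constant speed. In a fixed natural time, such a front reaches a
vanishing fraction of a large cloud. Theorem~\ref{th:ramp} gives an extensive inversion
in a fixed natural time, without any rim. Its source is the creation of doublon-hole
pairs throughout the bulk, which is the constant $4\sqrt2$ in Eq.~(\ref{eq:TY}).

The sign of the trap was not used to prove $F(\tau_f)\ge\kappa N-o(N)$. Attractive atoms
in a \emph{confining} trap, $\nu_f<0$, therefore acquire an inversion too, although
Eq.~(\ref{eq:KF}) no longer protects it. At the natural time $\tau=\sigma R_0$ with fixed
$\sigma>0$, Eq.~(\ref{eq:X}) gives
\begin{equation}
\frac{K}{J_fN}\ge\kappa-8|\nu_f|\,\sigma(1+2\sigma)-o(1).
\end{equation}
At fixed $\nu_f$, the inversion thus survives for a natural time at least proportional to
$\sqrt N$. This is a lower bound for the size-dependent lifetime that Ref.~\cite{Rapp}
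could not extract. We do not prove that the inversion eventually decays. For repulsive
atoms in a confining trap, the symmetry of Refs.~\cite{Schneider,MFM} turns
Theorem~\ref{th:ramp} into the same bound on $-K$.

For $u_i\gg u_f\gg1$, both expressions in Corollary~\ref{co:explicit} behave as $8/u_f$
for slow ramps. This agrees with the second-order energy shift $8J^2/|U|$ per site. At
$u_f=2.19$ we do not expect our constants to be close to optimal. For a plain ramp we
control only the first harmonic of $n(\bk)$, so sharp peaks are proved only for the
pulsed protocol.

That protocol is idealized. It switches $J$ and $U$ to zero, and we have not optimized
the number of pulses. Its waiting steps cost no natural time, but they do cost laboratory
time. This time is independent of $N$ if the curvature used during those steps is, and
proportional to $N$ if the curvature is kept of order $1/N$. In contrast to the global
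control schemes of Refs.~\cite{Hu,Roth}, no superlattice or local addressing is needed.

\section{Conclusions}

We have proved that the two-dimensional Bose-Hubbard model can be driven from a Mott
insulator into a permanently inverted state, for arbitrarily large clouds and without a
mean-field approximation. Every smooth monotone ramp does so when $0\le\nu_f\le u_f$,
with the explicit bound of Eq.~(\ref{eq:kappa}). Pulsing the same parameters produces the
four peaks and keeps a fraction arbitrarily close to $1-|U|/(8J)$ of the largest possible
kinetic energy forever.

The states obtained cannot be described by a positive temperature. Whether they relax to
a Gibbs state of negative temperature remains open, as does the question of whether a
plain ramp of fixed duration gives sharp peaks in the thermodynamic limit.

\appendix

\section{Proof of the virial inequality}\label{app:virial}

The functional $\omega$ is positive and normalized. We write
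$\|A\|_\omega=\omega(A^\dagger A)^{1/2}$, so that
$|\omega(A^\dagger A')|\le\|A\|_\omega\|A'\|_\omega$. By Eq.~(\ref{eq:rim}),
$\omega(n_i)=1-o(1)$. For the same reason, translating an operator by at most three sites
changes its average by $o(1)$, provided that it is bounded by a multiple of one plus the
local atom number. Only such operators are translated below, and all averages that occur
are bounded. We may therefore calculate as if $\omega$ were translation invariant with
unit density, and omit the $o(1)$ terms.

On one site let $P^n=\kb nn$ and $p_n=\omega(P^n)$, and define
\[
a=\kb21,\qquad c=\kb01,\qquad g=b-c,\qquad O=\sqrt3\,\kb31-\kb20 .
\]
Unit density means $p_0=\omega((n-1)_+)$. The definition of $\Delta$ then gives
\begin{equation}
\begin{gathered}
\|c^\dagger\|_\omega^2=p_0\le\Delta,\qquad
\|a^\dagger\|_\omega^2=p_2\le\Delta,\qquad 1-p_1\le2\Delta,\\
\|g\|_\omega^2=\sum_{n\ge2}np_n\le2\Delta,\qquad
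\|O^\dagger\|_\omega^2=p_2+3p_3\le\Delta .
\end{gathered}
\end{equation}
If $k\ne l$ and $Z$ acts on other sites, then $c_k^\dagger c_l=c_lc_k^\dagger$ implies
\begin{equation}
|\omega(Zc_k^\dagger c_l)|\le\|Z\|\,p_0 . \label{eq:hole}
\end{equation}

\emph{Proof of Eq.~(\ref{eq:Y}).} Write $Y=a_iC$ with $C=\sum_{j\sim i}c_j$. Since
$c_k^\dagger c_l+c_l^\dagger c_k\le P_k^0+P_l^0$ for $k\ne l$, we have
\[
C^\dagger C\le\sum_{j\sim i}(P_j^1+3P_j^0)\le4+2\sum_{j\sim i}P_j^0 .
\]
Using $a=aP^1$, we obtain
$|\omega(Y)|^2\le p_2\,\omega(P_i^1C^\dagger C)\le p_2(4p_1+8p_0)$. Furthermore,
\[
p_1+2p_0=1+\sum_{n\ge3}(n-2)p_n\le1+\Delta-p_2 .
\]
Thus $|\omega(Y)|^2\le4p_2(1+\Delta-p_2)\le4\Delta$.

\emph{Proof of Eq.~(\ref{eq:TY}).} The on-site commutators are
\[
[b^\dagger,a]=O,\qquad[b,a]=\sqrt2(P^1-P^2),\qquad
[b^\dagger,c]=P^1-P^0,\qquad[b,c]=-\sqrt2\,\kb02 .
\]
Translate each three-site term of $[\cT,Y]$ so that its middle site is $i$. This gives
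\begin{align}
\omega([\cT,Y])={}&\sqrt2\sum_{j\sim i}
\omega\big((\kb{11}{11}-\kb{20}{20}-\kb{20}{02})_{ij}\big)\nonumber\\
&+\sum_{k\ne l}\omega\Big(O_ib_kc_l+\sqrt2(P^1-P^2)_i\,b_k^\dagger c_l
+(P^1-P^0)_i\,a_kb_l-\sqrt2\,\kb02_i\,a_kb_l^\dagger\Big), \label{eq:comm}
\end{align}
where $(k,l)$ runs over the 12 ordered pairs of distinct neighbors of $i$. In the second
and third three-site terms we insert $b=c+g$. There are then six groups of terms.

(1) \emph{The two-site terms.} Let $\Pr(p,q)$ be the probability of the occupations
$(p,q)$ on the bond $(i,j)$. Then
$|\omega(\kb{20}{02})|\le[\Pr(2,0)+\Pr(0,2)]/2$. After the sum over $j$, the
probabilities $\Pr(2,0)$ and $\Pr(0,2)$ contribute equally. Also,
$\Pr(1,1)\ge2p_1-1+\Pr(2,0)+\Pr(0,2)$. The real part of the first line of
Eq.~(\ref{eq:comm}) is therefore at least
$4\sqrt2(2p_1-1)\ge4\sqrt2-16\sqrt2\,\Delta$.

(2) \emph{The terms with $O_i$.} We have
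$\sum_{k\ne l}b_kc_l=C^2+\sum_k(C-c_k)g_k$. The operators $C$ and $C-c_k$ are lowering
operators for at most four and three spins $1/2$, so $\|C^2\|=6$ and $\|C-c_k\|=2$. The
modulus of this contribution is at most
$\sqrt\Delta\,(6+8\sqrt{2\Delta})=6\sqrt\Delta+8\sqrt2\,\Delta$.

(3) \emph{The terms $\sqrt2(P^1-P^2)_ic_k^\dagger c_l$.} By Eq.~(\ref{eq:hole}) they
contribute at most $12\sqrt2\,\Delta$.

(4) \emph{The terms $(P^1-P^0)_ia_kg_l$.} They contribute at most
$12\|a^\dagger\|_\omega\|g\|_\omega\le12\sqrt2\,\Delta$.

(5) \emph{The terms with $\kb02_i$.} Each is bounded by
$\sqrt2\,\omega(P_i^0n_l)^{1/2}p_2^{1/2}$. Since $n\le1+(n-1)_+$, we have
$\omega(P_i^0n_l)\le2p_0$. The total is at most $24\Delta$.

(6) \emph{The terms $\sqrt2(P^1-P^2)_ig_k^\dagger c_l$ and $(P^1-P^0)_ia_kc_l$.}
Translate them so that $k$ is the reference site. They become
$\sqrt2\,g_k^\dagger Q_1+a_kQ_2$, where each $Q$ has the form $\sum_lZ_lc_l$. Here $l$
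runs over the eight sites two steps from $k$, and $Z_l$ acts on the neighbors of $k$. Its
norm is at most the number of paths from $k$ to $l$, which is $2$ for four sites and $1$
for the other four. By Eq.~(\ref{eq:hole}),
\[
\|Q\|_\omega^2\le20p_1+(12^2-20)p_0\le20+104\Delta .
\]
These terms contribute at most
$3\sqrt{\Delta(20+104\Delta)}\le3\sqrt{20}\sqrt\Delta+3\sqrt{104}\,\Delta$.

In the sum, the coefficient of $\sqrt\Delta$ is $6+3\sqrt{20}<20$. That of $\Delta$ is
$48\sqrt2+24+3\sqrt{104}<123$. This proves Eq.~(\ref{eq:TY}).

\section{Error bounds for the pulse sequence}\label{app:pulse}

\emph{Replacing ideal gates by pulses.} The error of the full state vector grows with
$N$. We instead count the blocks that fail, in the spirit of Pickl's method~\cite{Pickl}.
Let $\chi$ be any normalized state of $L^2$ atoms in a block, and let $\tilde p_B$ be its
projector on $B$. Let $h$ be a Hermitian one-particle matrix, with
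$\|h\|_*=\sup_j\sum_k|h_{jk}|$ and $\hat h=\sum h_{jk}b_j^\dagger b_k$. In every
normalized $N$-atom state $\psi$,
\begin{equation}
\sum_{B\subset\Omega}\big|\av{[\hat h,\tilde p_B]}\big|\le4\sqrt2\,\|h\|_*N .
\label{eq:count}
\end{equation}
To see this, let $m_k$ be $\av{n_k}$ plus, if $k$ lies in a block inside $\Omega$, the
occupation of $k$ in $\chi$. Then $\sum_km_k\le2N$ and
$\|b_k\tilde p_B\psi\|^2\le m_k$ for every $B\subset\Omega$. A term $(j,k)$ fails to
commute with at most two of the projectors. The left-hand side is therefore at most
$4\sum_{jk}|h_{jk}|\sqrt{\av{n_j}m_k}$, and Cauchy-Schwarz gives Eq.~(\ref{eq:count}).

With the coefficients of Lemma~\ref{le:bond}, define
\[
W(s)=\prod_ke^{is\eta_k\cT_{\varphi_k}},\qquad E(s)=W(s)G(sz)^{-1},\qquad0\le s\le1 .
\]
These are second quantizations of one-particle unitaries, so $dE/ds=i\hat h(s)E$.
Lemma~\ref{le:bond} gives $h(0)=0$. Matrices with bounded row and column sums form a
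Banach algebra, in which the one-particle matrix of each $\cT_\varphi$ has norm $4$.
Hence $\|h(s)\|_*\le{\rm const}\cdot s$, with a constant independent of $N$.

Let $\chi$ evolve under the ideal gates. If $\psi$ undergoes the same ideal gate, then
$\sum_B\av{\tilde p_B}$ is unchanged. If it undergoes $W(s)=E(s)G(sz)$ instead of
$G(sz)$, Eq.~(\ref{eq:count}) shows that the sum changes by $O(Ns^2)$. Replacing $G(z)$
by $W(1/M')^{M'}$ therefore changes the sum by $O(N/M')$, and takes natural time at most
$A_0|z|$. There are finitely many ideal gates, and initially $\av{\tilde p_B}=1$ for all
$B\subset\Omega$. First choose the Trotter approximation in the proof of
Theorem~\ref{th:pulse} so that the final $\tilde p_B$ obeys
$\|\tilde p_B-p_B\|\le\epsilon/2$. Then choose $M'$ large. This gives
Eq.~(\ref{eq:blocks}).

\emph{Kinetic energy.} Let $\gamma$ be the one-particle density matrix, and let $\Pi$
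project onto the span of the $\phi_B$ with $B\subset\Omega$. The number of atoms in
$\phi_B$ is at least $L^2\av{p_B}$, so ${\rm Tr}\,\gamma(1-\Pi)\le\delta N$. We have
$4N-K/J={\rm Tr}\,\gamma\mathcal K$, where
\[
\langle f,\mathcal Kf\rangle=\sum_{\rm bonds}|f_i+f_j|^2,\qquad\|\mathcal K\|\le8 .
\]
For $f=\sum_Bf_B\phi_B$ only bonds between blocks contribute. Each pair of adjacent
blocks gives $|f_B-f_{B'}|^2/L$, where $f_B=0$ for $B\not\subset\Omega$. Thus
$\|\mathcal K^{1/2}\Pi\|^2\le8/L$. The triangle inequality for the Hilbert-Schmidt norm
yields $({\rm Tr}\,\gamma\mathcal K)^{1/2}\le\sqrt{8N/L}+\sqrt{8\delta N}$, which is
Eq.~(\ref{eq:Kend}).

\emph{Interaction energy.} Failed blocks could contain highly occupied sites, so we first
bound $M_3=\sum_j\av{n_j^3}$. Waiting steps conserve $M_3$. On a bond with $n$ atoms in
total, a hop has amplitude at most $n$ and changes $n_i^3+n_j^3$ by at most $3n^2$. The
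commutator on that bond is therefore bounded by $6n^3\le24(n_i^3+n_j^3)$. Summing over
bonds gives $M_3'\le96M_3$, so $M_3\le e^{96\tau_f}N$.

Let $D_B$ be the part of $D$ on $B$, and let $I_B\ge p_B$ project onto the states with
exactly $L^2$ atoms in $B$. The target condensate has $\av{D_B}=(L^2-1)/2$, and
$D_BI_B\le L^4$. Therefore
\[
\|D_B^{1/2}I_B\psi\|\le L/\sqrt2+L^2\big(1-\av{p_B}\big)^{1/2}.
\]
There are at most $N/L^2$ blocks inside $\Omega$, and
$\sum_{B\subset\Omega}(1-\av{p_B})\le\delta N/L^2$. It follows that
$\sum_{B\subset\Omega}\av{I_BD_B}\le N(2^{-1/2}+L\sqrt\delta)^2$.

The rest of $D$ comes from atoms that are not in such a block with exactly $L^2$ atoms.
Their expected number is $N-L^2\sum_{B\subset\Omega}\av{I_B}\le\delta N$. By
Cauchy-Schwarz they contribute at most $\frac12\sqrt{\delta NM_3}$. This proves
Eq.~(\ref{eq:Dend}).

\end{document}
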